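\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Stochastic complex Ginzburg-Landau equation\\ by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

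\begin{abstract}
Hoshino, Inahama and Naganuma proved that the renormalized cubic complex
Ginzburg-Landau equation on $\T^3$, driven by space-time white noise, is
locally well-posed for initial data of regularity above $-2/3$. We give a
short self-contained proof. The deterministic part writes the nonlinearity
as a telescoping sum over dyadic scales and needs Taylor's formula,
H\"older's inequality and one contraction. The probabilistic part comes down
to one second moment estimate. The argument treats spatial and space-time
mollifications together and gives almost sure convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

The cubic complex Ginzburg-Landau (CGL) equation is a basic model of
oscillating media and pattern formation; see the survey \cite{AK02}. For
randomly forced versions whose solutions are functions, see for instance
\cite{Hai02,KS04}.

With additive space-time white noise in three dimensions, the solution is a
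distribution of regularity just below $-1/2$, and its cube is undefined.
Subtracting the linear solution and Wick ordering, as in \cite{DPD03}, is
not enough, because a logarithmic divergence remains. Hoshino, Inahama and
Naganuma \cite{HIN17} overcame this difficulty twice, once by regularity
structures \cite{Hai14} and once by paracontrolled distributions
\cite{GIP15}. Hoshino \cite{Hos18} then obtained global solutions for a
range of parameters.

Other methods are available for equations of this type. Kupiainen
\cite{Kup16} solved the real $\Phi^4_3$ equation by a discrete
renormalization group. Duch \cite{Duc21,Duc25} developed a flow equation
method for the whole subcritical regime; see also \cite{DGR23}. Mackowiak
and Minguella \cite{MM26} recently applied it to CGL with a harmonic
potential, and they also state a version on the torus. The shortest
treatment of $\Phi^4_3$ known to us is the exponential transform of
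Jagannath and Perkowski \cite{JP23}, extended to real vector models in
\cite{BDFT23}. The proof in \cite{JP23} takes the convergence of the
stochastic trees as an input and starts from a regular perturbation of the
linear solution. It does not apply directly to CGL, since the linearization
of $|u|^2u$ involves complex conjugation, which does not commute with a
complex multiple of the Laplacian.

Our aim is a short and complete proof, stochastic estimates included, of the
two main theorems of \cite{HIN17}. They concern
\begin{equation}\label{eq:cgl}
 \partial_tu=a\triangle u+\nu(1-|u|^2)u+\xi,
 \qquad t>0,\quad x\in\T^3=(\R/\Z)^3,
\end{equation}
where $a=\mathsf i+\mu$, $\mu>0$, $\nu\in\mathbf C$, and $\xi$ is centered
complex Gaussian with $\E[\xi(z)\xi(z')]=0$ and
$\E[\xi(z)\overline{\xi(z')}]=\delta(z-z')$. One takes a mollified noise
$\xi^\ep$ and suitable diverging constants $C^\ep$, $0<\ep\le1$, and proves
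convergence of the solutions of
\begin{equation}\label{eq:rcgl}
 \partial_tu^\ep=a\triangle u^\ep+\nu(1-|u^\ep|^2+C^\ep)u^\ep+\xi^\ep .
\end{equation}

The proof belongs to the renormalization group family, and two of its ideas
are borrowed. The second order functional $H_n$ in \eqref{eq:FH} has the
form of Kupiainen's second order term \cite[Section~6]{Kup16}. From the flow
approach \cite{Duc25,DGR23} we take the idea of using an approximate
effective force and solving for the coarse-grained field together with a
remainder. The following three points make the argument short.
\begin{itemize}
\item The change of the effective force between consecutive scales is the
explicit Taylor remainder \eqref{eq:E}, and we sum it directly. No
commutator estimate, reconstruction theorem, hierarchy of flow equations or
fixed point problem for functionals is needed.
\item We measure this remainder in $L^1$ in time. This absorbs the initial
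layer for all data of regularity above $-2/3$, without any new stochastic
object.
\item We keep the argument of $H_n$ inside the Wick products and estimate
$H_n$ as a whole. One term cancels against the counterterm. All the others
are bounded by the same absolutely convergent integral, which replaces the
tree-by-tree analysis.
\end{itemize}
Dimension three enters through power counting: at scale $\la$, the term of
order $k$ in $\nu$ has size $\la^{k-5/2}$, so everything beyond second order
is summable over dyadic scales.

Section~\ref{sec:det} states the main result and contains the deterministic
argument. Section~\ref{sec:prob} proves the stochastic bounds and compares
our constants with those of \cite{HIN17}. Only textbook results are used
without proof, and the probabilistic ones are stated in
Appendix~\ref{sec:app}.

Notations: We write $f\lesssim g$ for an inequality up to a constant factor.
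For $z=(t,x)\in\R^4$ we set $\|z\|=\max(|t|^{1/2},|x|)$,
$\la\cdot z=(\la^2t,\la x)$ and $B_R=\{\|z\|\le R\}$. Thus $\|z\|^{-\sigma}$
is locally integrable exactly when $\sigma<5$. For a multi-index $k$ we set
$|k|_s=2k_0+k_1+k_2+k_3$. Functions on $\R\times\T^3$ are viewed as
functions on $\R^4$ that are periodic in $x$. We write
$\cC^\eta=B^\eta_{\infty,\infty}(\T^3,\mathbf C)$ and $\la_n=2^{-n}$.
Polynomials and derivatives of functionals are understood over $\R$.

\section{CGL by a telescoping sum}\label{sec:det}

Let $P_t=e^{t(a\triangle-1)}$, let
\[
 G(t,x)=\mathbf 1_{t>0}\,e^{-t}(4\pi at)^{-3/2}e^{-|x|^2/(4at)},
\]
and let $Z=G*\xi$ be the stationary linear solution. A \emph{mollifier} is a
complex measure $\rho$ on $\R^4$ with $\rho(\R^4)=1$, of one of two types:
\begin{itemize}
\item[(a)] $\rho$ has a smooth compactly supported density;
\item[(b)] $\rho=\delta_0(dt)\,\rho_1(x)\,dx$ with a Schwartz function
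$\rho_1$.
\end{itemize}
Let $\rho^\ep$ be the image of $\rho$ under $y\mapsto\ep\cdot y$. Put
$\xi^\ep=\rho^\ep*\xi$, $Z^\ep=\rho^\ep*Z$ and
$Q^\ep(z)=\E[Z^\ep(z)\overline{Z^\ep(0)}]$. We use the constants
\begin{equation}\label{eq:const}
\begin{gathered}
 c_1^\ep=Q^\ep(0),\qquad
 c_{2,1}^\ep=\int_{\R^4}\overline G\,(Q^\ep)^2,\qquad
 c_{2,2}^\ep=\int_{\R^4}G\,|Q^\ep|^2,\\
 C^\ep=2c_1^\ep-2\overline\nu c_{2,1}^\ep-4\nu c_{2,2}^\ep+\ell^\ep,
\end{gathered}
\end{equation}
where $(\ell^\ep)_{0<\ep\le1}$ is any bounded deterministic family in
$\mathbf C$ with a limit $\ell$ as $\ep\downarrow0$. Given
$u_0\in\cC^\eta$, a \emph{solution} of \eqref{eq:rcgl} on $[0,T]$ is a
continuous function on $(0,T]\times\T^3$ with
$|u(t,x)|\lesssim t^{\eta/2}$ that satisfies the mild equation
\[
 u_t=P_tu_0+\int_0^tP_{t-s}\{(1+\nu+\nu C^\ep-\nu|u_s|^2)u_s\}\,ds
 +Z^\ep_t-P_tZ_0^\ep .
\]

\begin{theorem}\label{thm:main}
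Let $\eta\in(-\frac23,-\frac12)$ and $u_0\in\cC^\eta$. There is a random
time $T\in(0,1]$ such that the following hold almost surely.
\begin{itemize}
\item[(1)] For every $\ep\in(0,1]$, equation \eqref{eq:rcgl} has a unique
solution $u^\ep$ on $[0,T]$, and $u^\ep-Pu_0\in C([0,T],\cC^\eta)$.
\item[(2)] There is a process $u$ with
$\sup_{0\le t\le T}\|u^\ep_t-u_t\|_{\cC^\eta}\to0$ as $\ep\downarrow0$.
\end{itemize}
Two choices of $(\rho,(\ell^\ep))$ with the same $\ell$ give, almost surely,
the same $u$ on their common time interval. One $T$ can be used for all
$u_0$ in a given ball, and on that ball $u_0\mapsto u$ is Lipschitz for the
norm in \textup{(2)}.
\end{theorem}

\begin{remark}
Section~\ref{sec:const} shows that both families of constants used in
\cite{HIN17} have the form \eqref{eq:const}, with $\ell$ independent of the
mollifier. Hence Theorem~\ref{thm:main} contains Theorems~2.1 and~4.1 of
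that paper; in the latter one may take $T_*^\ep=T_*=T$.

If $u_0$ lies in the closure of the smooth functions in $\cC^\eta$, then
$Pu_0$, $u^\ep$ and $u$ belong to $C([0,T],\cC^\eta)$. For other $u_0$, no
solution can be norm continuous at $t=0$, because $u^\ep_t$ lies in that
closure for $t>0$. This is why $Pu_0$ is subtracted in (1).
\end{remark}

From now on we fix $\eta$ and write
\[
 \eta=-\tfrac23+3\kappa,\qquad 0<\kappa<\tfrac1{18}.
\]

\subsection{Drivers and their norms}

Fix a real smooth function $\zeta$ supported in $B_1$ and equal to $1$ on
$B_{1/2}$. Set $K_n(z)=\zeta(2^n\cdot z)G(z)$ and
$\theta(t,x)=\mathbf 1_{[0,1]}(t)$.

\begin{definition}
Let $Y$ be a continuous periodic function, $c\in\R$ and $b\in\mathbf C$. The
associated \emph{driver} is the family $\bF=(F,(H_n)_{n\ge5})$ of
functionals
\begin{equation}\label{eq:FH}
\begin{aligned}
 F(\phi)&=-\nu\theta\,(|Y+\phi|^2-2c)(Y+\phi),\\
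 H_n(\phi)&=DF(\phi)[K_n*F(\phi)]-b\,\theta\,(Y+\phi),
\end{aligned}
\end{equation}
acting on continuous functions $\phi$ on $\R^4$. Explicitly,
\[
 DF(\phi)[g]=-\nu\theta\,\{2(|Y+\phi|^2-c)g+(Y+\phi)^2\overline g\}.
\]
\end{definition}

We denote by $\bF^\ep$ the driver with $Y=Z^\ep$, $c=c_1^\ep$ and
\begin{equation}\label{eq:b}
 b=b^\ep=2|\nu|^2c_{2,1}^\ep+4\nu^2c_{2,2}^\ep-1-\nu-\nu\ell^\ep .
\end{equation}
For this driver and $t\le1$, equation \eqref{eq:rcgl} for $u^\ep=Z^\ep+v$
reads
\begin{equation}\label{eq:v}
 v_t=P_tv_0+\int_0^tP_{t-s}\{F(v)-b\,\theta\,(Y+v)\}_s\,ds,
\end{equation}
with $v_0=u_0-Z_0^\ep$. Solutions of \eqref{eq:v} are taken in the same
class as above.

Let $\cB_R$ be the set of $C^6$ functions supported in $B_R$ whose
derivatives of order at most $6$ are bounded by $1$. Put
$\langle f,\varphi\rangle_{n,z}=\int f(z+\la_n\cdot y)\varphi(y)\,dy$. We
measure fields $\phi$ and forces $f$ at scale $\la_n$ near time $t$ by
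\begin{align*}
 |\phi|_n(t)&=\sup\{\la_n^{|k|_s}|\partial^k\phi(t',x)|\,;\
   |k|\le6,\ |t'-t|\le9\la_n^2,\ x\in\R^3\},\\
 [f]_n(t)&=\sup\{|\langle f,\varphi\rangle_{n,(t,x)}|\,;\
   \varphi\in\cB_1,\ x\in\R^3\}.
\end{align*}
Their $L^p(\R,dt)$ norms are denoted by $\|\phi\|_{n,p}$ and $[f]_{n,p}$.
Note that $|\phi|_n$ is nonincreasing in $n$.

For a function $\psi$, define $\psi^{n,z}$ by
$\psi^{n,z}(z+\la_n\cdot y)=\la_n^{-1/2}\psi(y)$. Set
\begin{gather*}
 \hat F_{n,z}(\psi;\varphi)
   =\la_n^{3/2}\langle F(\psi^{n,z}),\varphi\rangle_{n,z},\qquad
 \hat H_{n,z}(\psi;\varphi)
   =\la_n^{1/2}\langle H_n(\psi^{n,z}),\varphi\rangle_{n,z},\\
 \|\bF\|=\sup_{n\ge5,\ z\in\R^4}\ \sup_{\psi\in\cB_3,\ \varphi\in\cB_1}
 \la_n^\kappa\bigl(|\hat F_{n,z}(\psi;\varphi)|
   +|\hat H_{n,z}(\psi;\varphi)|\bigr).
\end{gather*}
These definitions also apply to linear combinations of drivers.

We use polarization in the following form. Let
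$A(\psi)=\sum_{k\le d}A_k(\psi,\dots,\psi)$ be a polynomial map between
normed spaces, with $A_k$ symmetric and $k$-linear. Then
$A_k(\psi_1,\dots,\psi_k)$ is a universal finite linear combination of
values $A(\sum_it_i\psi_i)$ with $\sum_i|t_i|\le1$. In particular,
\begin{equation}\label{eq:polar}
 \|D^jA(\psi)\|\lesssim(1+\|\psi\|)^{d-j}\sup_{\|\psi'\|\le1}\|A(\psi')\|,
 \qquad 0\le j\le d.
\end{equation}

\begin{lemma}\label{lem:FH}
Let $\bF$ be a linear combination of drivers and put
$\Phi=\la_n^{-1/2}+|\phi|_n$. For $j=0,1,2$ we have, pointwise in $t$,
\begin{align*}
 [D^jF(\phi)[g,\dots,g]]_n
   &\lesssim\|\bF\|\,\la_n^{-\kappa}\,\Phi^{3-j}|g|_n^j,\\
 [D^jH_n(\phi)[g,\dots,g]]_n
   &\lesssim\|\bF\|\,\la_n^{2-\kappa}\,\Phi^{5-j}|g|_n^j .
\end{align*}
The left-hand sides vanish for $t\notin[-1,2]$.
\end{lemma}

\begin{proof}
For $\varphi\in\cB_1$, the polynomials $\hat F_{n,z}(\psi;\varphi)$ and
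$\hat H_{n,z}(\psi;\varphi)$ have degrees at most $3$ and $5$, and depend
only on $\psi|_{B_2}$. Apply \eqref{eq:polar} in the space of $C^6$
functions supported in $B_3$. Take for $\psi$ the function
$\la_n^{1/2}\phi(z+\la_n\cdot y)$ times a fixed cutoff equal to $1$ on
$B_2$, and treat $g$ likewise. The last assertion is due to the factor
$\theta$.
\end{proof}

\subsection{Decomposition of the heat kernel}

Let $N\ge5$ be an integer, to be chosen later, and define
\[
 G_N(t,x)=\zeta(4^Nt,0)G(t,x)-K_{N+1}(t,x),\qquad
 G_n=K_n-K_{n+1}\quad(n>N).
\]
Then $\sum_{n\ge N}G_n=\zeta(4^Nt,0)G$ in $L^1$, and this kernel equals $G$
for $t\le4^{-N-1}$. The functions $y\mapsto\la_n^3G_n(\la_n\cdot y)$ are
supported in $[0,1]\times\R^3$ and vanish on $B_{1/4}$. They are bounded in
the Schwartz space, uniformly in $n\ge N\ge5$. No implicit constant below
depends on $N$.

\begin{lemma}\label{lem:G}
For $m\ge n\ge N$, $p\in[1,\infty]$ and bounded $f$,
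\[
 \|G_n*f\|_{n,p}\lesssim\la_n^2[f]_{m,p},\qquad
 \|G_n*f\|_{n,\infty}\lesssim[f]_{m,1}.
\]
For $v_0\in\cC^\eta$, the function $h_n(t,\cdot)=G_n(t,\cdot)*v_0$ satisfies
\begin{equation}\label{eq:h}
 |h_n|_n(t)\lesssim
 \|v_0\|_{\cC^\eta}\,\la_n^\eta\,\mathbf 1_{|t|\le10\la_n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\varphi$ supported in $B_1$ with integral $1$, and let
$A=\la_n^{|k|_s}\partial^kG_n$ with $|k|\le6$. Then
\[
 A*f(z)=\int\langle f,\varphi_{z-z'}\rangle_{m,z'}\,dz',\qquad
 \varphi_{z-z'}(y)=A(z-z'-\la_m\cdot y)\varphi(y).
\]
Since $\la_m\le\la_n$, the $C^6$ norm of $\varphi_{z-z'}$ is
\[
 \lesssim\la_n^{-3}(1+|x-x'|/\la_n)^{-4}\,\mathbf 1_{|t-t'|\le2\la_n^2}.
\]
Integration in $x'$ gives
$|G_n*f|_n(t)\lesssim\int_{|t'-t|\le11\la_n^2}[f]_m(t')\,dt'$, and the first
two bounds follow.

The bound \eqref{eq:h} follows from the standard estimate
$\|\la^{-3}\psi(\cdot/\la)*v_0\|_{L^\infty}
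\lesssim\la^\eta\|v_0\|_{\cC^\eta}$, which holds for $\eta<0$, uniformly in
$\la\le1$ and in $\psi$ from a bounded set of Schwartz functions.
\end{proof}

\subsection{Deterministic solution map}

\begin{proposition}\label{prop:det}
For every integer $M\ge1$ there is $T(M)\in(0,1]$, nonincreasing in $M$,
with the following property. If $\|v_0\|_{\cC^\eta}\le M$ and $\bF$ is a
driver with $\|\bF\|\le M$, then \eqref{eq:v} has a unique solution on
$[0,T(M)]$. It has the form $v=Pv_0+w$ with $w\in C([0,T(M)]\times\T^3)$.
For two such pairs of data,
\[
 \|w-w'\|_{L^\infty}\le
 C_M\bigl(\|v_0-v_0'\|_{\cC^\eta}+\|\bF-\bF'\|\bigr).
\]
\end{proposition}

We first set up the fixed point problem. Let $f=F(v)-b\theta(Y+v)$ be the
force. The part of $v$ at scale $\la_n$ is $h_n+G_n*f$. We split $G_n*f$
into a leading term $s_n$ and a remainder $r_n$, and put
\[
 \phi_n=\sum_{m=N}^n(h_m+s_m+r_m),\qquad f_n=F(\phi_n)+H_{n+1}(\phi_n).
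\]
Here $\phi_n$ approximates $v$ and $f_n$ approximates $f$. By \eqref{eq:FH},
\[
 H_m(\phi)-H_{m+1}(\phi)=DF(\phi)[G_m*F(\phi)]\qquad(m>N).
\]
Therefore, if $s_m=G_m*F(\phi_m)$, then $f_m-f_{m-1}$ equals
\begin{equation}\label{eq:E}
 E_m:=F(\phi_m)-F(\phi_{m-1})-DF(\phi_m)[s_m]
   +H_m(\phi_m)-H_m(\phi_{m-1}).
\end{equation}
The telescoping sum $f=f_n+\sum_{m>n}E_m$ leads us to the map
$\cM(s,r)=(\tilde s,\tilde r)$ given by
\begin{equation}\label{eq:M}
 \tilde s_n=G_n*F(\phi_n),\qquad
 \tilde r_n=G_n*H_{n+1}(\phi_n)+\sum_{m>n}G_n*E_m,
\end{equation}
where $E_m$ is defined by \eqref{eq:E}. We consider $\cM$ on the Banach
space $\cX$ of sequences $(s_n,r_n)_{n\ge N}$ of periodic $C^6$ functions
with finite norm
\[
 \sup_{n\ge N}\max\bigl\{
 \la_n^{-3\kappa}\|s_n\|_{n,\infty},\ \la_n^{-1/3}\|s_n\|_{n,2},\
 \la_n^{-\kappa}\|r_n\|_{n,\infty},\ \la_n^{-4/3}\|r_n\|_{n,1}\bigr\}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:det}]
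Implicit constants may depend on $M$.

\emph{Step 1: the basic bound.}
We claim that, for every linear combination $\bF$ of drivers,
\begin{equation}\label{eq:basic}
 \|\cM(s,r)\|_\cX\lesssim\la_N^\kappa\|\bF\|
 \qquad\text{if }\|(s,r)\|_\cX\le1\text{ and }\|v_0\|_{\cC^\eta}\le M.
\end{equation}
Since $\cM$ is linear in $\bF$, we may assume $\|\bF\|\le1$. Let
\[
 \Phi_n=\la_n^{-1/2}+\sum_{m=N}^n(|h_m|_m+|s_m|_m+|r_m|_m),
\]
so that $\la_n^{-1/2}+|\phi_n|_n\le\Phi_n$. The terms with $s$ and $r$ have
a bounded sum, and \eqref{eq:h} gives
$\|h_m\|_{m,p}\lesssim\la_m^{\eta+2/p}$. Hence
\begin{equation}\label{eq:Phi}
 \|\Phi_n\|_{L^\infty}\lesssim\la_n^\eta,\qquad
 \|\Phi_n\|_{L^6([-1,2])}\lesssim\la_n^{-1/2}.
\end{equation}

Fix $m>N$. Write $\la=\la_m$, $\Phi=\Phi_m$, $S=|s_m|_m$ and
$R=|h_m|_m+|r_m|_m$. Then $R\le\Phi$ and
$\|R\|_{L^1}\lesssim\la^{4/3}$. With $g=\phi_m-\phi_{m-1}$ we have
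\begin{align*}
 E_m={}&\{F(\phi_m)-F(\phi_{m-1})-DF(\phi_m)[g]\}+DF(\phi_m)[h_m+r_m]\\
 &+\{H_m(\phi_m)-H_m(\phi_{m-1})\}.
\end{align*}
Taylor's formula, Lemma~\ref{lem:FH} and the bound $\la\Phi\lesssim1$ yield
\begin{align*}
 [E_m]_m
 &\lesssim\la^{-\kappa}\{\Phi(S+R)^2+\Phi^2R+\la^2\Phi^4(S+R)\}\\
 &\lesssim\la^{-\kappa}\{\Phi S^2+\Phi^2R+\la^2\Phi^4S\}.
\end{align*}
We integrate over $[-1,2]$. We use the first bound of \eqref{eq:Phi} for the
first two terms and the second bound for the third:
\begin{equation}\label{eq:Ebound}
 [E_m]_{m,1}\lesssim
 \la^{-\kappa}\{\la^{\eta+2/3}+\la^{2\eta+4/3}+\la^{3\kappa}\}
 \lesssim\la_m^{2\kappa}.
\end{equation}
Lemma~\ref{lem:FH} also gives
\[
 [F(\phi_n)]_n\lesssim\la_n^{-\kappa}\Phi_n^3,\qquad
 [H_{n+1}(\phi_n)]_{n+1}\lesssim\la_n^{2-\kappa}\Phi_n^5 .
\]
By Lemma~\ref{lem:G}, \eqref{eq:Phi} and \eqref{eq:Ebound},
\begin{align*}
 \|\tilde s_n\|_{n,\infty}
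   &\lesssim\la_n^{2-\kappa+3\eta}=\la_n^{8\kappa},&
 \|\tilde s_n\|_{n,2}&\lesssim\la_n^{1/2-\kappa},\\
 \|\tilde r_n\|_{n,\infty}
   &\lesssim\la_n^{4-\kappa+5\eta}+\la_n^{2\kappa}\lesssim\la_n^{2\kappa},&
 \|\tilde r_n\|_{n,1}&\lesssim\la_n^{3/2-\kappa}+\la_n^{2+2\kappa}.
\end{align*}
As $\kappa<1/18$, each of these bounds gains a factor $\la_n^\kappa$ over
the corresponding weight in $\cX$. This proves \eqref{eq:basic}.

\emph{Step 2: the fixed point.}
The map $\cM$ is a polynomial of degree at most $5$ in $(s,r,v_0)$. Let
$\|\bF\|\le M$. By \eqref{eq:polar} and \eqref{eq:basic}, its Lipschitz
constant on $\{\|(s,r)\|_\cX\le1,\ \|v_0\|_{\cC^\eta}\le M\}$ is
$\lesssim\la_N^\kappa$. Choose $N=N(M)$, nondecreasing in $M$, so large that
$\cM$ is a $\frac12$-contraction of the unit ball of $\cX$ into itself. Set
$T(M)=4^{-N-1}$.

The fixed point is Lipschitz in $v_0$. It is Lipschitz in $\bF$ by
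\eqref{eq:basic} applied to $\bF-\bF'$. The series
$w=\sum_{n\ge N}(s_n+r_n)$ converges uniformly and defines a bounded linear
map from $\cX$ to the bounded continuous functions. This gives the asserted
estimate for $w$.

\emph{Step 3: the fixed point solves \eqref{eq:v}.}
In this step and the next, constants may also depend on $Y$, $c$ and $b$.
For $0<t\le1$, \eqref{eq:h} shows that $|\phi_m(t,x)|\lesssim t^{\eta/2}$
uniformly in $m$, and that
\[
 \phi_m\to v:=\zeta(4^Nt,0)P_tv_0+w\qquad\text{pointwise}.
\]
Since $3\eta/2>-1$, dominated convergence gives $F(\phi_m)\to F(v)$ in
$L^1=L^1(\R\times\T^3)$. Moreover $\int_{\R^4}|K_{m+1}|\lesssim\la_m^2$ and
$|\phi_m|\lesssim\la_m^\eta$, so
\[
 \|DF(\phi_m)[K_{m+1}*F(\phi_m)]\|_{L^1}\lesssim\la_m^{2\eta+2}\to0.
\]
Thus $f_m\to f:=F(v)-b\theta(Y+v)$ in $L^1$.

At the fixed point we have $E_m=f_m-f_{m-1}$. Hence \eqref{eq:M} gives
\[
 s_n+r_n=\lim_{m\to\infty}G_n*f_m=G_n*f.
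\]
Summing over $n$, and using that $f$ vanishes for $t<0$, we obtain $w=G*f$
for $t\le T(M)$. This is \eqref{eq:v}.

\emph{Step 4: uniqueness.}
The difference $\delta$ of two solutions is bounded, because $3\eta/2>-1$.
It satisfies
$\|\delta_t\|_{L^\infty}\lesssim\int_0^ts^\eta\|\delta_s\|_{L^\infty}\,ds$,
so it vanishes by Gronwall's lemma.
\end{proof}

\subsection{Convergence of Gaussian drivers}

To compare two mollifiers $\rho$ and $\rho'$ in one statement, we let $\ep$
range over $\cE=[-1,1]\setminus\{0\}$ and put $\rho^\ep=(\rho')^{|\ep|}$ for
$\ep<0$. The next proposition is proved in Section~\ref{sec:prob}.

\begin{proposition}\label{prop:prob}
Assume that $\ell^\ep=\ell$ is constant. There are $\alpha>0$ and a finite
random variable $M_0$ such that almost surely, for all $\ep,\ep'\in\cE$,
\begin{align*}
 \|\bF^\ep\|+\|Z^\ep\|_{C([0,1],\cC^\eta)}&\le M_0,\\
 \|\bF^\ep-\bF^{\ep'}\|+\|Z^\ep-Z^{\ep'}\|_{C([0,1],\cC^\eta)}
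   &\le M_0|\ep-\ep'|^\alpha .
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bF_0^\ep$ and $\bF_1^\ep$ be the drivers with $\ell^\ep\equiv0$ and
$\ell^\ep\equiv1$. In general
$\bF^\ep=\bF^\ep_0+\ell^\ep(\bF_1^\ep-\bF_0^\ep)$. By
Proposition~\ref{prop:prob} with $\rho'=\rho$, the data
$(u_0-Z_0^\ep,\bF^\ep)$, $0<\ep\le1$, are bounded by a random integer $M$
and are Cauchy as $\ep\downarrow0$. One $M$ serves for all $u_0$ in a ball.

Take $T=T(M)$. Proposition~\ref{prop:det} gives the unique solutions
\[
 u^\ep=Pu_0+Z^\ep-PZ^\ep_0+w^\ep,
\]
and shows that $w^\ep$ is Cauchy in $C([0,T]\times\T^3)$ and Lipschitz in
$u_0$, uniformly in $\ep$. This proves (1), (2) and the last assertion.

Now take a second choice, with the same $\ell$ and with bound $M'$, and
index it by $\ep<0$. By Proposition~\ref{prop:prob}, the distance between
the data at $\ep$ and at $-\ep$ tends to zero. Proposition~\ref{prop:det}
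with $\max(M,M')$ shows that the two limits agree up to time
$\min(T(M),T(M'))$.
\end{proof}

\section{Proof of convergence of drivers}\label{sec:prob}

Fix $0<\beta<\min(\kappa/3,\,-1-2\eta)$ and put $\alpha=\beta/5$.
Section~\ref{sec:cov} bounds the covariance and treats $Z^\ep$.
Section~\ref{sec:L2} estimates the drivers at deterministic arguments, and
Section~\ref{sec:sup} takes the suprema. Section~\ref{sec:const} compares
the constants with those of \cite{HIN17}.

\subsection{Estimates of covariances}\label{sec:cov}

Set $\rho^0=\delta_0$ and
$Q^{\ep,\ep'}(z)=\E[Z^\ep(z)\overline{Z^{\ep'}(0)}]$. The covariances
without conjugation vanish. Let $d(z)=\min_{k\in\Z^3}\|z-(0,k)\|$. For a
function of $(\ep,\ep')$, or of $\ep$ alone, let $\|\cdot\|_*$ be the sum of
its supremum norm and its $\frac\beta2$-H\"older seminorm. This norm is
submultiplicative.

\begin{lemma}\label{lem:cov}
With $\ep,\ep'$ ranging over $[-1,1]$, we have
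\[
 \|Q^{\cdot,\cdot}(z)\|_*\lesssim d(z)^{-1-\beta},\qquad
 |Q^{\ep,\ep}(t,x)-Q^{\ep,\ep}(0,x)|
   \lesssim|t|^{\beta/2}d(0,x)^{-1-\beta}.
\]
\end{lemma}

\begin{proof}
The covariance $Q=Q^{0,0}$ of $Z$ satisfies $Q(-z)=\overline{Q(z)}$. For
$t\ge0$ the semigroup property gives
\begin{equation}\label{eq:Q}
 Q(t,x)=\int_0^\infty e^{-t-2s}\sum_{k\in\Z^3}
 (4\pi\tau)^{-3/2}e^{-|x+k|^2/(4\tau)}\,ds,\qquad\tau=at+2\mu s.
\end{equation}
At $t=0$ this is real and even in $x$, so $Q$ is continuous on $\{d>0\}$.

Both $|\tau|$ and $\Re\tau$ are comparable to $t+s$. Hence, for
$|j|_s\le2$, the derivative $\partial^j$ of the sum in \eqref{eq:Q} is
$\lesssim1+(s+d(z)^2)^{-(3+|j|_s)/2}$. Integration in $s$ gives
$|\partial^jQ(z)|\lesssim e^{-|t|/2}d(z)^{-1-|j|_s}$ for $t\ne0$. It follows
that
\begin{equation}\label{eq:QH}
\begin{gathered}
 |Q(z)|\lesssim d(z)^{-1-\beta},\\
 |Q(z)-Q(z')|\lesssim
 \|z-z'\|^\beta\bigl(d(z)^{-1-\beta}+d(z')^{-1-\beta}\bigr).
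\end{gathered}
\end{equation}
For the second bound, use the derivatives when
$\|z-z'\|\le\frac12\min(d(z),d(z'))$, and use $|Q|\lesssim d^{-1}$
otherwise.

Next we claim that, uniformly in $\ep\in[0,1]$,
\begin{equation}\label{eq:avg}
 \int d(z\pm\ep\cdot y)^{-1-\beta}(1+\|y\|)\,|\rho|(dy)
 \lesssim d(z)^{-1-\beta}.
\end{equation}
Indeed, $d^{-1-\beta}$ is the minimum of $|t|^{-(1+\beta)/2}$ and
$\operatorname{dist}(x,\Z^3)^{-1-\beta}$. For each of these two functions,
on $\R$ and $\R^3$ respectively, the average over any ball is at most a
constant times the value at the center. The time and space marginals of
$(1+\|y\|)|\rho|(dy)$ are either multiples of $\delta_0$ or have bounded,
rapidly decreasing densities. Splitting these densities into dyadic shells
bounds the left-hand side of \eqref{eq:avg} by each of the two functions,
which proves the claim.

Finally,
\[
 Q^{\ep,\ep'}(z)
 =\iint Q(z-y+y')\,\rho^\ep(dy)\,\overline{\rho^{\ep'}}(dy'),
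\]
and $\|\ep_1\cdot y-\ep_2\cdot y\|\le2|\ep_1-\ep_2|^{1/2}\|y\|$ for
$\ep_1,\ep_2\in[0,1]$. We apply \eqref{eq:QH} and then \eqref{eq:avg} twice.
This gives the second bound of the lemma. It also gives the first when each
parameter is restricted to $[0,1]$ or to $[-1,0]$. These intervals share the
point $0$, so the first bound holds on $[-1,1]^2$.
\end{proof}

Let $\triangle_j$ be the spatial Littlewood-Paley blocks. Integrating the
bounds of Lemma~\ref{lem:cov} against their kernels, we get
$\E|\triangle_jZ_t^\ep(x)|^2\lesssim2^{j(1+\beta)}$ and
\[
 \E|\triangle_j(Z^\ep_t-Z^{\ep'}_{t'})(x)|^2
 \lesssim2^{j(1+\beta)}(|\ep-\ep'|+|t-t'|)^{\beta/2}.
\]
For large $p$ we have $\eta+3/p<-(1+\beta)/2$. Gaussian moment bounds, the
embedding $B^{\eta+3/p}_{p,p}\subset\cC^\eta$ and Kolmogorov's theorem (A4)
now show that $(\ep,t)\mapsto Z^\ep_t\in\cC^\eta$ is locally
$\alpha$-H\"older on $[-1,1]\times\R$. This is the part of
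Proposition~\ref{prop:prob} that concerns $Z^\ep$. In particular
$Z\in C(\R,\cC^\eta)$, so $Z^\ep(z)=\rho^\ep*Z(z)$ is jointly continuous in
$(\ep,z)\in\cE\times\R^4$.

\subsection{The second moment estimate}\label{sec:L2}

For a family of random variables $A=(A^\ep)_{\ep\in\cE}$, put
\[
 \tn{A}=\sup_\ep\|A^\ep\|_{L^2(\Omega)}
 +\sup_{\ep\ne\ep'}
  \frac{\|A^\ep-A^{\ep'}\|_{L^2(\Omega)}}{|\ep-\ep'|^{\beta/4}} .
\]
Suppose that $A^\ep$ is a multiple It\^o-Wiener integral of fixed order with
kernel $f^\ep$, not necessarily symmetric, and let
$I(\ep,\ep')=\langle f^\ep,f^{\ep'}\rangle_{L^2}$. Expanding
$\|f^\ep-f^{\ep'}\|_{L^2}^2$ and using (A2), we obtain
\begin{equation}\label{eq:I}
 \tn{A}^2\lesssim\|I\|_* .
\end{equation}

\begin{lemma}\label{lem:L2}
Let $\psi$ be continuous with $|\psi|\le1$, and let $\varphi$ be supported
in $B_5$ with $\|\varphi\|_{C^1}\le1$, both deterministic. Uniformly in
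$\psi$, $\varphi$, $n\ge5$ and $z$,
\[
 \tn{\hat F_{n,z}(\psi;\varphi)}+\tn{\hat H_{n,z}(\psi;\varphi)}
 \lesssim\la_n^{-3\beta}.
\]
\end{lemma}

\begin{proof}
Write $\la=\la_n$ and pass to the unit scale by setting
\begin{gather*}
 X(y)=\la^{1/2}Z^\ep(z+\la\cdot y),\qquad U=X+\psi,\qquad
 \vartheta(y)=\theta(z+\la\cdot y),\qquad g=\vartheta\varphi,\\
 \mathsf K(y)=\la^3K_n(\la\cdot y),\qquad
 \mathsf Q^{\ep,\ep'}(y)=\la Q^{\ep,\ep'}(\la\cdot y),\qquad
 \mathsf Q=\mathsf Q^{\ep,\ep}.
\end{gather*}
We have $|\mathsf K(y)|\lesssim\|y\|^{-3}\mathbf 1_{B_1}(y)$. Since
$12\la<1/2$, Lemma~\ref{lem:cov} gives
\begin{equation}\label{eq:q}
 \|\mathsf Q^{\cdot,\cdot}(y)\|_*\lesssim\la^{-\beta}\|y\|^{-1-\beta},
 \qquad y\in B_{12}.
\end{equation}
In terms of Wick products, $\hat F=-\nu\int g\,\wick{U^2\overline U}$ and
\begin{align*}
 \hat H={}&\iint g(y)\vartheta(y')\Bigl\{
 2\nu^2\,\mathsf K(y-y')\,\wick{U\overline U}(y)\,
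   \wick{U^2\overline U}(y')\\
 &\qquad+|\nu|^2\,\overline{\mathsf K}(y-y')\,\wick{U^2}(y)\,
   \wick{\overline U^2U}(y')\Bigr\}\,dy\,dy'-b^\ep\int gU .
\end{align*}

After substituting $U=X+\psi$, the variable $\hat F$ is a finite sum of Wick
monomials of degree at most $3$ in $X,\overline X$, integrated against
bounded functions on $B_5$. For each of them,
\[
 \|I\|_*\lesssim
 \la^{-3\beta}\iint_{B_5^2}\|y-y'\|^{-3-3\beta}\,dy\,dy'
 \lesssim\la^{-3\beta}.
\]
By \eqref{eq:I} this settles $\hat F$. In $\hat H$ we apply Wick's formula
(A1) and sort the terms by the number $k\in\{0,1,2\}$ of contractions
between $y$ and $y'$.

\emph{Terms with $k\le1$.}
After substituting $U=X+\psi$, each of these has the form
\[
 \iint\gamma(y,y')\,(\mathsf K\mathsf Q^k)(y-y')\,
 \wick{X(y)^pX(y')^{p'}}\,dy\,dy',\qquad p\le2-k,\quad p'\le3-k,
\]
up to conjugation of some factors. Here $\gamma$ is bounded, deterministic,
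independent of $\ep$ and supported in $B_6^2$. We take the unsymmetrized
kernel in (A2). Then $I$ is an integral over two copies of $(y,y')$, in
which the two copies of $y$ are joined by $p$ covariances and the two copies
of $y'$ by $p'$ covariances. By \eqref{eq:q},
\[
 \|I\|_*\lesssim\la^{-5\beta}\int_{B_6^4}
 \prod_{i=1}^4\|y_i-y_{i+1}\|^{-\sigma_i}\,dy_1\cdots dy_4,
\]
where $y_5=y_1$ and
\[
 \sigma_1=\sigma_3=3+k(1+\beta),\qquad
 \sigma_2=(3-k)(1+\beta),\qquad\sigma_4=(2-k)(1+\beta).
\]
Each $\sigma_i$ is less than $5$, and $\sum_i\sigma_i=11+5\beta<15$. We can
therefore choose $p_i\in[1,5/\sigma_i)$ with $\sum_i1/p_i=3$. The $i$-th
factor belongs to $L^{p_i}(B_{12})$, so the integral is finite by Young's
convolution inequality. By \eqref{eq:I}, these terms have norm
$\lesssim\la^{-5\beta/2}$.

\emph{Terms with $k=2$.}
In each of the two products there are two double contractions, and each
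leaves the factor $U(y')$. Put
\[
 J=4\nu^2\,\mathsf K|\mathsf Q|^2
   +2|\nu|^2\,\overline{\mathsf K}\,\mathsf Q^2,\qquad
 \Lambda(h)=\int\vartheta Uh .
\]
Together with the counterterm, these terms add up to
\begin{equation}\label{eq:sunset}
 \int J(y)\,\Lambda\bigl(g(\cdot+y)-g\bigr)\,dy
 +\Bigl(\int J-b^\ep\Bigr)\Lambda(g).
\end{equation}
For $h$ supported in $B_6$, the bounds \eqref{eq:I} and \eqref{eq:q} and
Young's inequality give $\tn{\Lambda(h)}\lesssim\la^{-\beta/2}\|h\|_{L^2}$.

Since $\vartheta$ is the indicator of a time interval, a shift by
$y\in B_1$ changes it on a subset of $B_6$ of measure $\lesssim\|y\|^2$.
Hence $\|g(\cdot+y)-g\|_{L^2}\lesssim\|y\|$. Also
$\|J(y)\|_*\lesssim\la^{-2\beta}\|y\|^{-5-2\beta}\mathbf 1_{B_1}(y)$. The
first term of \eqref{eq:sunset} therefore has norm
\[
 \lesssim\la^{-5\beta/2}\int_{B_1}\|y\|^{-4-2\beta}\,dy
 \lesssim\la^{-5\beta/2}.
\]
For the second term, scaling, \eqref{eq:const} and \eqref{eq:b} give
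\[
 \int J-b^\ep=1+\nu+\nu\ell-\int\bigl\{4\nu^2(G-K_n)|Q^\ep|^2
 +2|\nu|^2\,\overline{(G-K_n)}\,(Q^\ep)^2\bigr\}.
\]
The kernel $G-K_n$ vanishes on $B_{\la/2}$, is bounded by a multiple of
$\|\cdot\|^{-3}$, and decays exponentially at infinity. By
Lemma~\ref{lem:cov} we get $\|\int J-b^\cdot\|_*\lesssim\la^{-2\beta}$. So
the second term also has norm $\lesssim\la^{-5\beta/2}$.
\end{proof}

\subsection{From moments to suprema}\label{sec:sup}

\begin{proof}[Proof of Proposition~\ref{prop:prob}]
Only the bounds on the drivers remain. Every $z\in\R^4$ can be written as
$z_0+\la_n\cdot y_0$ with $z_0\in\la_n\cdot\Z^4$ and $y_0\in B_1$. Moving
the base point from $z$ to $z_0$ translates $\psi$ and $\varphi$ by $y_0$.
It therefore suffices to take the supremum over lattice points and over
$\psi,\varphi\in\cB_4$. By periodicity and the support of $\theta$, only
$O(\la_n^{-5})$ lattice points matter.

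Expand an element of $\cB_4$ in a Fourier series on $[-25,25]^4$, and
multiply the series by a fixed smooth cutoff that is supported in $B_5$ and
equals $1$ on $B_4$. The coefficient of frequency $k\in\Z^4$ is
$O((1+|k|)^{-6})$, and the corresponding mode has $C^1$ norm $O(1+|k|)$.
Normalize the modes and separate the real and imaginary parts of the
coefficients. This produces fixed functions $e_j$, supported in $B_5$ with
$\|e_j\|_{C^1}\le1$, and numbers $\omega_j>0$ with $\sum_j\omega_j<\infty$,
such that every element of $\cB_4$ equals $\sum_jt_je_j$ for some real $t_j$
with $|t_j|\le\omega_j$.

Let $A$ be $\hat F_{n,z}$ or $\hat H_{n,z}$, viewed as a function of $\ep$,
and let $A_k$ be its $k$-linear part in $\psi$. For fixed $\ep$ these forms
are continuous for the uniform norm. Hence
\begin{multline*}
 \sup_{\psi,\varphi\in\cB_4}\|A(\psi;\varphi)\|_{C^\alpha(\cE)}\\
 \le S(A):=\sum_{k=0}^5\sum_{j_0,\dots,j_k}\omega_{j_0}\cdots\omega_{j_k}
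 \|A_k(e_{j_1},\dots,e_{j_k};e_{j_0})\|_{C^\alpha(\cE)}.
\end{multline*}
Each scalar process on the right is continuous on $\cE$ and lies in the
Wiener chaoses of order at most $5$. By polarization and Lemma~\ref{lem:L2},
its $\tn{\cdot}$ norm is $\lesssim\la_n^{-3\beta}$. Hypercontractivity (A3),
Kolmogorov's theorem (A4) and Minkowski's inequality give
$\|S(A)\|_{L^p(\Omega)}\lesssim\la_n^{-3\beta}$ for every $p<\infty$.

Summing over the relevant lattice points and over $n$, we find
\[
 \E\sum_{n,z}\la_n^{\kappa p}
 \bigl(S(\hat F_{n,z})+S(\hat H_{n,z})\bigr)^p
 \lesssim\sum_{n\ge5}\la_n^{(\kappa-3\beta)p-5}.
\]
This is finite for large $p$, and both bounds on the drivers follow.
\end{proof}

\subsection{Comparison of renormalization constants}\label{sec:const}

We now check that the constants of \cite{HIN17} are covered by
\eqref{eq:const}.

Theorem~4.1 of \cite{HIN17} uses a Fourier cutoff $\chi(\ep k)$. This is
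type (b), with $\rho_1$ the inverse Fourier transform of $\chi$. Its
constant is $2(\mathfrak c_1^\ep-\overline\nu\,
\overline{\mathfrak c^\ep_{2,1}}-2\nu\mathfrak c^\ep_{2,2})$, where
$\mathfrak c_1^\ep=\E|Z^\ep|^2=c_1^\ep$,
\[
 \mathfrak c_{2,1}^\ep=\tfrac12\,
   \E\bigl[(G*(Z^\ep)^2)\odot(\overline{Z^\ep})^2\bigr],\qquad
 \mathfrak c_{2,2}^\ep=
   \E\bigl[(G*\wick{|Z^\ep|^2})\odot\wick{|Z^\ep|^2}\bigr],
\]
and $f\odot g=\sum_{|i-j|\le1}\triangle_if\,\triangle_jg$. For jointly
stationary fields, $\E[\triangle_if\,\triangle_jg]=0$ when $|i-j|\ge2$. So
$\odot$ may be replaced by the ordinary product, and (A1) gives
$\mathfrak c^\ep_{2,1}=\overline{c^\ep_{2,1}}$ and
$\mathfrak c^\ep_{2,2}=c^\ep_{2,2}$. This is \eqref{eq:const} with
$\ell^\ep=0$.

Theorem~2.1 of \cite{HIN17} uses a mollifier of type (a) and a truncated
heat kernel $K$. This kernel is compactly supported and smooth off the
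origin, and $K-e^tG$ is locally bounded. Write $\check f(z)=\overline{f(-z)}$,
$Q_K=K*\check K$ and $Q_K^\ep=\rho^\ep*\check\rho^\ep*Q_K$. The constant
there is
\[
 C_K^\ep=2Q_K^\ep(0)-2\overline\nu\int\overline K\,(Q_K^\ep)^2
   -4\nu\int K\,|Q_K^\ep|^2 .
\]

\begin{proposition}
The constant $C_K^\ep$ has the form \eqref{eq:const}, with a limit
$\ell=\ell_K$ that does not depend on $\rho$.
\end{proposition}

\begin{proof}
Near the origin $|G-K|\lesssim\|z\|^{-1}$. Thus $G-K\in L^3(\R^4)$, while
$G,K\in L^{3/2}(\R^4)$. It follows that $G*\check G-Q_K$ is continuous. The
function $G*\check G$ is the term $k=0$ of \eqref{eq:Q}, and the sum of the
other terms is continuous for $|x|<1$. Hence $Q^\ep-Q_K^\ep$ converges
uniformly on $B_{1/2}$ to the continuous function $Q-Q_K$. In particular
$c_1^\ep-Q^\ep_K(0)$ has a limit independent of $\rho$.

Next consider $G|Q^\ep|^2-K|Q_K^\ep|^2$ and
$\overline G(Q^\ep)^2-\overline K(Q_K^\ep)^2$ for small $\ep$. By the above
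and Lemma~\ref{lem:cov}, they are $\lesssim\|z\|^{-4-\beta}$ on $B_{1/2}$
and $\lesssim|G|\,d^{-2-2\beta}+|K|$ elsewhere. They converge almost
everywhere to limits independent of $\rho$, so their integrals do as well,
by dominated convergence. Finally, all the constants are bounded for $\ep$
away from $0$.
\end{proof}

\begin{remark}
The introduction of \cite{HIN17} leaves open the exact relation between its
two solutions. By the above, they are the limits in Theorem~\ref{thm:main}
with $\ell=\ell_K$ and $\ell=0$. Thus they coincide up to a positive random
time once the finite number $\ell_K$ is subtracted from $C_K^\ep$.
\end{remark}

\appendix
\section{Facts from Gaussian analysis}\label{sec:app}

Let $U_1,\dots,U_p$ be complex random variables whose real and imaginary
parts are jointly Gaussian, not necessarily centered. Write
$\operatorname{Cov}(U,V)=\E[(U-\E U)(V-\E V)]$, without conjugation. The
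Wick product is
\[
 \wick{U_1\cdots U_p}=\sum_\pi(-1)^{|\pi|}
 \prod_{\{i,j\}\in\pi}\operatorname{Cov}(U_i,U_j)
 \prod_{i\text{ unpaired}}U_i,
\]
where $\pi$ runs over all sets of disjoint pairs in $\{1,\dots,p\}$. It is
multilinear, and deterministic factors can be taken out of it. We use the
following four facts.

\begin{itemize}
\item[(A1)] \emph{Wick's formula} \cite[Chapter~3]{Jan97}. The product
$\wick{U_1\cdots U_p}\;\wick{V_1\cdots V_q}$ is a sum over all sets of
disjoint pairs $(i,j)\in\{1,\dots,p\}\times\{1,\dots,q\}$. Each summand is
$\prod_{(i,j)}\operatorname{Cov}(U_i,V_j)$ times the Wick product of all
unpaired variables. The noncentered case follows from the centered one by
multilinearity.

\item[(A2)] \emph{Complex multiple integrals} \cite{Ito52}. There are linear
maps $\mathcal J_{p,q}$ from $L^2((\R\times\T^3)^{p+q})$ to $L^2(\Omega)$
with $\E|\mathcal J_{p,q}(f)|^2\le p!\,q!\,\|f\|_{L^2}^2$ for every $f$,
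symmetric or not, and
\[
 \mathcal J_{p,q}\Bigl(\bigotimes_{i=1}^pf_i\otimes
   \bigotimes_{j=1}^q\overline{g_j}\Bigr)
 =\wick{\prod_{i=1}^p\xi(f_i)\prod_{j=1}^q\overline{\xi(g_j)}}\,.
\]

\item[(A3)] \emph{Hypercontractivity} \cite[Chapter~5]{Jan97}. If $A$ lies
in the sum of the Wiener chaoses of order at most $5$, then
$\|A\|_{L^p(\Omega)}\le C_p\|A\|_{L^2(\Omega)}$ for every $p<\infty$.

\item[(A4)] \emph{Kolmogorov's theorem} \cite[Theorem~1.4.1]{Kun90}. Let
$(A_s)$ be a Banach space valued process indexed by a dense subset of a cube
in $\R^k$. Suppose that $\|A_s\|_{L^p(\Omega)}\le L$ and
$\|A_s-A_{s'}\|_{L^p(\Omega)}\le L|s-s'|^\gamma$. If
$0<\alpha<\gamma-k/p$, then $A$ has a modification whose $C^\alpha$ norm is
$\lesssim L$ in $L^p(\Omega)$. If $A$ has continuous paths, no modification
is needed.
\end{itemize}

\end{document}
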